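# Capacity-Achieving Inputs of Gaussian Channels with Transition Costs: Uniqueness in Time and Phase Separation on the Time–Frequency Plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** A radio with a limited duty cycle pays for every switch between silence and transmission, because its pulses leak into neighboring slots. This work studies the exact capacity-achieving inputs of the Gaussian channel under such a constraint and an average power constraint. The constraint is first imposed on the time axis. The optimal stationary signal is shown to be unique and mixing for all parameter values. If a transition costs less than half a slot, each symbol is discrete given the others. The uniqueness theorem also covers every Gaussian intersymbol interference channel without a spectral null, at every signal-to-noise ratio (SNR). The constraint is then imposed on the time–frequency plane, where a first-order phase transition is proved. For any positive transition cost and sufficiently high SNR, no ergodic input achieves the capacity, and every capacity-achieving code must separate into arbitrarily large regions that are nearly all active or nearly all silent. Finally, the gain over scheduled packets is determined at high SNR, including its leading constant.

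**Index Terms.** Duty cycle constraint, capacity-achieving input, channels with memory, ergodicity, phase transition, Peierls argument.

## I. Introduction

Half-duplex relays, cognitive radios and low-power devices must all remain silent for part of the time. The usual way to comply is to send packets on a fixed schedule. A fixed schedule wastes the information that the positions of the silent symbols could carry, as Kramer [2] observed for relays. Scattering those symbols recovers the information, but each additional on-off transition consumes part of the duty cycle.

Zhang, Li and Guo [1] formulated this tradeoff for the additive white Gaussian noise (AWGN) channel. When transitions are free, they proved that the optimal input is unique, independent and identically distributed (i.i.d.), and discrete. When transitions are costly, they optimized a lower bound on the capacity, and left the capacity and the optimal input undetermined. They also suggested that their results should in principle extend to the time–frequency plane. This work asks what the optimal input actually looks like, and in particular whether it interleaves silence with transmission or forms packets. The answer depends on the dimension.

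For constraints without memory, the structure of optimal inputs has been studied since Smith [3]; see [4], and [5], [6] for recent results on the number of mass points. Much less is known in the presence of memory. Breiman [7] showed that an ergodic input attains the capacity of an unconstrained finite-memory channel. Chen and Siegel [8] showed that Markov inputs approach the capacity. Uniqueness does not follow from the usual strict concavity argument, because the information rate is affine in the law of a stationary input. Concavity in the parameters of a Markov input was conjectured in [9]. It holds for a class of channels at high SNR [10] but fails in general [11]. In two dimensions, noiseless constraints can have several measures of maximal entropy [12].

Section II describes the model, and Section III states the results. On the time axis, we prove uniqueness and mixing at every SNR and extend the discreteness theorem of [1] in conditional form. On the plane, we prove that packets form spontaneously once transitions are expensive enough. Section IV collects preliminary facts, and Sections V–VIII contain the proofs.

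The proofs borrow ideas from statistical mechanics. Uniqueness rests on the entropy–energy argument against order in one dimension [13]. Phase separation uses Peierls contours [14], with restricted ensembles and an induction on contour size in the spirit of Pirogov–Sinai theory [15], [16]. Its conclusion is a forbidden gap of the kind studied in [17]. These theories concern Gibbs measures, and the optimal input of a noisy channel has no known Gibbs description. The main new step is a contour estimate for mutual information, which uses Shearer's inequality [18] in place of a cluster expansion.

## II. System Model

Symbols are indexed by sites $i\in\mathbb Z^D$. The case $D=1$ is the time axis, and $D=2$ is the time–frequency plane. The input symbol is
$$S_i=(B_i,X_i)\in\mathcal A=\{(0,0)\}\cup(\{1\}\times\mathbb R),$$
where $B_i$ indicates whether the transmitter is on. The output is
$$Y_i=X_i+N_i,\tag{1}$$
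where the $N_i$ are independent standard Gaussian variables. All logarithms are natural.

A codeword occupies the torus $T=(\mathbb Z/n\mathbb Z)^D$, which has $V=n^D$ sites. For a binary pattern $b$, let $\partial b$ be the set of nearest-neighbor edges whose endpoints differ. Every codeword must satisfy
$$\sum_i b_i+c\,|\partial b|\le\delta V,\qquad \sum_i x_i^2\le\gamma V,\tag{2}$$
where $0<\delta<1$, $\gamma>0$ and $c\ge0$.

For $D=1$ and $b_i=1_{\{x_i\ne0\}}$, this is the duty cycle constraint $(q,c)$ of [1] with $q=1-\delta$. For $D=2$, the cost $c$ models guard intervals and guard bands. Admitting the symbol $(1,0)$ makes the cost continuous. It does not change the capacity, since that symbol is the limit of $(1,x)$ as $x\to0$.

Let $\mu$ be a stationary input of finite power. Let $e_k$ be the unit vectors and $\Lambda_n=\{1,\dots,n\}^D$. Define
$$p=\mathsf E X_0^2,\quad \rho=\mathsf EB_0,\quad t_k=\Pr(B_0\ne B_{e_k}),\quad t=\sum_k t_k,\quad d=\rho+ct,$$
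and
$$I(\mu)=\lim_{n\to\infty}n^{-D}I(X_{\Lambda_n};Y_{\Lambda_n}).\tag{3}$$
As recalled in Section IV, the capacity is
$$C_D(\gamma,\delta)=\max\{I(\mu):p(\mu)\le\gamma,\ d(\mu)\le\delta\}.\tag{4}$$
A stationary input that attains (4) is called *optimal*.

Gaussian packets on a fixed schedule with duty cycle $\rho$ achieve the rate $R(\rho)=\frac\rho2\log(1+\gamma/\rho)$. Put
$$P=\frac\gamma\delta,\qquad \nu_0=R'(\delta)=\frac12\log(1+P)-\frac{P}{2(1+P)},\qquad \kappa_0=c\nu_0.\tag{5}$$
Thus $\kappa_0$ is the number of nats that this scheme loses per transition. Note that $\nu_0$ is positive and increasing in $P$, and that $-1/(2\rho)\le R''(\rho)<0$.

## III. Main Results

### A. The Case of the Time Axis

The first theorem concerns a wider class of channels. Let $S_i$ take values in any Polish space, let $X_i$ be a fixed measurable real function of $S_i$, and let
$$Y_i=\sum_{k=0}^r g_kX_{i-k}+N_i,\qquad I(\mu)=\lim_{n\to\infty}\frac1nI(S;Y_1^n).$$
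For $\lambda\ge0$ and a bounded measurable cost $w$, put
$$\Phi(\mu)=I(\mu)-\lambda\,\mathsf EX_0^2-\mathsf E\,w(S_0,\dots,S_r).\tag{6}$$

**Theorem 1.** *The maximizers of $\Phi$ over stationary inputs of finite power have the following properties:*

*a) they all induce the same output law;*

*b) this output is absolutely regular ($\beta$-mixing), and the mutual information between its past and its future is finite;*

*c) if $\sum_k g_kz^k$ has no zero on the unit circle, they all induce the same law of $X$, and $X$ is mixing.*

In particular, an intersymbol interference channel with a finite or peak-limited alphabet and no spectral null has exactly one capacity-achieving stationary input, whatever the SNR. For the channel of Section II we obtain more.

**Theorem 2.** *Let $D=1$. For all $\gamma$, $\delta$ and $c$:*

*a) all optimal inputs have the same law of $X$. This process is mixing, unbounded, and invariant under sign changes of individual symbols. The capacity $C_1$ is strictly concave on $(0,\infty)\times(0,1)$;*

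*b) if $c<1/2$, then $B_i=1_{\{X_i\ne0\}}$, so the optimal input is unique. Its nonzero symbols are bounded away from zero. Given all the other symbols, $X_0$ is almost surely confined to a set with finitely many points in each bounded interval;*

*c) if $c>0$, no optimal input has the form $X_i=B_iA_i$, where $B$ is a first-order Markov chain and $A$ is an independent i.i.d. sequence.*

The input constructed in [1, Theorem 2] has the form in Property (c). Hence it never achieves the capacity when $c>0$.

### B. The Case of the Time–Frequency Plane

Let $\Theta=\lim_n n^{-2}\sum_{i\in\Lambda_n}B_i$ be the fraction of active sites in a realization. It exists almost surely by the ergodic theorem.

**Theorem 3.** *Let $D=2$, and fix $\delta\in(0,1)$ and $\gamma_0>0$. There is a constant $K$ such that the following properties hold whenever $\gamma\ge\gamma_0$ and $\kappa_0\ge K$:*

*a) every optimal input satisfies $\Pr(B_i\ne B_j)\le e^{-\kappa_0}$ for all sites $i$ and $j$, however far apart;*

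*b) under every optimal input, almost surely $\Theta\le e^{-\kappa_0}$ or $\Theta\ge1-e^{-\kappa_0}$, and both cases have positive probability. Hence no ergodic input is optimal;*

*c) $C_2$ is affine on a line segment through $(\gamma,\delta)$. The duty cycles at its two ends tend to $0$ and $1$ as $\kappa_0\to\infty$.*

*In contrast, if $\gamma$ and $\delta$ are fixed and $c\to0$, then $\mathsf E(\Theta-\delta)^2\to0$ uniformly over optimal inputs.*

The condition $\kappa_0\ge K$ holds for any $c>0$ at high SNR, and at any SNR for large $c$.

Theorems 2 and 3 constrain all good codes, in the sense of [19]. Take any sequence of codes with vanishing error probability and rate tending to $C_D$. Let $\Theta_L$ be the active fraction of a randomly placed window of side $L$ in a random codeword. For $D=1$ and $c<1/2$, there is a constant $\rho\in(0,1)$ such that
$$\lim_{L\to\infty}\lim_{n\to\infty}\mathsf E(\Theta_L-\rho)^2=0.\tag{7}$$
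For $D=2$, under the conditions of Theorem 3,
$$\limsup_{n\to\infty}\mathsf E[\Theta_L(1-\Theta_L)]\le\tfrac12e^{-\kappa_0}\quad\text{for every }L.\tag{8}$$
Thus good codes must interleave silence and transmission on the time axis, and must separate them on the plane.

### C. The Gain over Scheduled Packets

Let $\Delta_D=C_D(\gamma,\delta)-R(\delta)$. Let $\Omega(\kappa)=\lim_n n^{-2}\log\sum_be^{-\kappa|\partial b|}$, where the sum is over patterns on the two-dimensional torus. By Onsager's formula [20],
$$\Omega(\kappa)=\log2-\kappa+\frac1{8\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\log\big[\cosh^2\kappa-\sinh\kappa\,(\cos u+\cos v)\big]\,du\,dv .$$

**Theorem 4.** *Fix $\delta\in(0,1)$.*

*a) For all $\gamma$ and $c$, $0<\Delta_D\le e^{-\kappa_0}$ and $\Delta_2\le\Omega(\kappa_0)$.*

*b) If $\kappa_0\to\infty$ with $\gamma$ bounded away from zero, then $\Delta_1$ has exact order $e^{-\kappa_0}$. For fixed $c>0$ and $\gamma\to\infty$,*
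$$C_1=\frac\delta2\log(1+P)+\Big(2\sqrt{\delta(1-\delta)}+o(1)\Big)\Big(\frac eP\Big)^{c/2}.$$

*c) For fixed $0<c<1/4$ and $\gamma\to\infty$, $\Delta_2\sim(e/P)^{2c}$. If instead $\gamma\to\infty$ with $\kappa_0$ fixed, $\sinh\kappa_0>1$ and $|2\delta-1|<(1-\sinh^{-4}\kappa_0)^{1/8}$, then $\Delta_2\to\Omega(\kappa_0)$.*

By Property (a), the packets of Theorem 3 cannot be pure. Their rare defects still carry information.

## IV. Preliminaries

### A. Blocks and Stationary Inputs

For the channel (1) and a finite set $F$ of sites,
$$I(X_F;Y_F)=h(Y_F)-|F|\,h(N_0).$$
This quantity is nondecreasing and submodular in $F$, and concave in the input law. In particular, the limit (3) is an infimum. The rate $I(\mu)$ is affine in $\mu$, because the label of a two-component mixture carries at most $\log2$ nats.

The rate is also weakly upper semicontinuous on sets of bounded power. To see this, let $Q$ be a product of Laplace densities and write $h(Y_F)=-D(P_{Y_F}\|Q)-\mathsf E\log Q(Y_F)$. The divergence is lower semicontinuous, and the last term is continuous under a second-moment bound. The feasible set in (4) is compact, so the maximum is attained.

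An input on $T$ can be *tiled*: fill $\mathbb Z^D$ with independent copies of it and apply a uniform random shift. This preserves the per-site information, power and activity. Conversely, a stationary input can be *restricted* to $\Lambda_n$, viewed as a torus, where it carries at least $V I(\mu)$ nats. Each operation changes the expected number of transitions per site by at most $D/n$. Since (4) is concave and hence continuous for positive arguments, random coding and Fano's inequality identify it with the capacity.

By the same facts, if we tile the random codewords of a capacity-achieving sequence of codes, every weak limit point is optimal. So (7) follows from Theorem 2. Likewise (8) follows by averaging Theorem 3(a) over pairs of sites in a window.

### B. Lagrange Multipliers

**Lemma 1.** *There are $0<\lambda<1/2$ and $\nu>0$ such that every optimal input maximizes $\Phi=I-\lambda p-\nu d$ over all stationary inputs of finite power. Every optimal input has $p=\gamma$ and $d=\delta$.*

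*Proof.* Let $(\lambda,\nu)$ be a supergradient of the concave nondecreasing function $C_D$ at $(\gamma,\delta)$. Then every input satisfies
$$\Phi\le f:=C_D(\gamma,\delta)-\lambda\gamma-\nu\delta .$$
Optimal inputs attain $f$, and they meet with equality any constraint whose multiplier is positive.

If $\lambda=0$, Gaussian inputs make $\Phi$ unbounded. If $\lambda\ge1/2$, then $f\le\frac12\log(1+\gamma)-\gamma/2<0$, although silence has $\Phi=0$. If $\nu=0$, then $C_D(\gamma,\delta)\ge C_D(\gamma,1)=\frac12\log(1+\gamma)$. This forces $X_0$ to be Gaussian, so that $\rho=1>\delta$. All three cases are impossible. ∎

Put $\kappa=c\nu$. For an input on $T$ and a set $F\subset T$, define
$$J(F)=I(X_F;Y_F)-\sum_{i\in F}\mathsf E[\lambda X_i^2+\nu B_i]-\kappa\,\mathsf E\,\#\{\text{edges of }\partial B\text{ inside }F\}.$$
Tiling and restriction give, respectively,
$$J(T)\le Vf+\kappa Dn^{D-1}\quad\text{for every input on }T\text{ of finite power},\tag{9}$$
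$$J(T)\ge Vf-\kappa Dn^{D-1}\quad\text{for the restriction of a maximizer of }\Phi.\tag{10}$$

### C. An Upper Bound on the Capacity

Let $\bar H$ denote entropy rate.

**Lemma 2.** *Every optimal input satisfies*
$$0\le\Delta_D\le\bar H(B)-\kappa_0t\le2\sqrt{\rho(1-\rho)}\,e^{-\kappa_0},\qquad \delta-\rho=ct\le Dc\,e^{1-\kappa_0}.\tag{11}$$

*Proof.* A mixture of silence and an i.i.d. Gaussian input achieves $R(\delta)$, so $\Delta_D\ge0$. Revealing $B$ to the receiver gives $I(\mu)\le\bar H(B)+R(\rho)$. By concavity, $R(\rho)\le R(\delta)-\nu_0ct$. This proves the second inequality.

The binary entropy function satisfies $h_2(x)\le x\log(e/x)$. Hence, for each $k$,
$$\bar H(B)\le H(B_{e_k}|B_0)=\rho\,h_2\Big(\frac{t_k}{2\rho}\Big)+(1-\rho)\,h_2\Big(\frac{t_k}{2(1-\rho)}\Big)\le t_k\log\frac{2e\sqrt{\rho(1-\rho)}}{t_k}.\tag{12}$$
Subtracting $\kappa_0t_k$ and maximizing over $t_k$ proves the third inequality. The difference is also nonnegative, which gives $t_k\le e^{1-\kappa_0}$. ∎

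Since $c=\kappa_0/\nu_0$, it follows that $ct\to0$ and $\rho\to\delta$ as $\kappa_0\to\infty$, uniformly in $\gamma\ge\gamma_0$.

## V. Proof of Theorem 1 (Uniqueness on the Time Axis)

If two maximizers could be told apart from their outputs, the transmitter could switch from one to the other at a time of its choice. The switch has a bounded cost, whereas its timing can carry arbitrarily much information.

Let $f$ be the maximum of (6). Call an input *$k$-periodic* if its law is invariant under the shift by $k$, and define $I$ and $\Phi$ for it as averages per symbol. A uniform random shift makes it stationary without changing $\Phi$. Thus $\Phi\le f$ for periodic inputs too.

The set function $\mathcal I(F)=I(S;Y_F)=h(Y_F)-|F|h(N_0)$ is nondecreasing and subadditive. So for a $k$-periodic input $\mu$ and an interval $F$ whose length is a multiple of $k$,
$$\mathcal I(F)\ge|F|\,I(\mu).\tag{13}$$

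**Lemma 3.** *Two periodic maximizers cannot have mutually singular output laws.*

*Proof.* Suppose that $\mu_1$ and $\mu_2$ do, and let $k\ge r$ be a common period. Fix an integer $M$, let $n$ be a multiple of $k$, and put $m=(M+1)n$. Let $U$ be uniform on $\{1,\dots,M\}$. Form a block that follows $\mu_1$ on $[1,Un]$ and, independently, $\mu_2$ on $(Un,m]$. Independent repetitions of this block form a periodic input $\tilde\mu$.

The outputs in $F=(k,m]$ depend on one block only. Given $U$, the outputs in $(k,Un]$ and in $(Un+k,m]$ are independent. By (13),
$$\begin{aligned}mI(\tilde\mu)&\ge I(U;Y_F)+I(S;Y_F|U)\\&\ge I(U;Y_F)+\mathsf E\big[(Un-k)I(\mu_1)+(m-Un-k)I(\mu_2)\big].\end{aligned}$$
The power costs of the two segments add exactly. At most $2r$ windows of $w$ per block straddle a junction. Since $\Phi(\tilde\mu)\le f=\Phi(\mu_1)=\Phi(\mu_2)$, we obtain
$$I(U;Y_F)\le k\,[I(\mu_1)+I(\mu_2)]+4r\|w\|_\infty.\tag{14}$$

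By singularity and periodicity, the total variation distance between the two output laws on each window $(jn+k,(j+1)n]$ tends to one as $n\to\infty$. Testing these finitely many windows recovers $U$ with vanishing error. Thus $I(U;Y_F)\to\log M$, which contradicts (14) for large $M$. ∎

*Property (a).* Let $\mu$ be a $k$-periodic maximizer, and let $u$ be a bounded function of finitely many outputs. The averages of $u$ over shifts by multiples of $k$ converge almost surely to a limit $\bar u$. Given $S$, the terms are finitely dependent. Hence $\bar u$ is almost surely a function of $S$ that is invariant under the shift by $k$.

Suppose that $0<\Pr(\bar u>a)<1$ for some $a$. Conditioning on this event and on its complement gives two periodic inputs with singular outputs. Both are maximizers because $\Phi$ is affine, contrary to Lemma 3. So $\bar u$ is constant, and the output is ergodic under the shift by $k$.

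Apply this with $k=1$ to an equal mixture of two stationary maximizers. An ergodic law is not a mixture of two different stationary laws, so the two outputs agree.

*Property (b).* Let $\mu$ be a stationary maximizer, and repeat the block $S_{1-r}^m$ independently. The inequality $\Phi\le f$ for the resulting input gives
$$\mathcal I([1,m])\le mI(\mu)+K_0,\qquad K_0=rI(\mu)+2r\|w\|_\infty .$$
Together with (13), this yields
$$I(Y_{1-m}^0;Y_1^m)=2\,\mathcal I([1,m])-\mathcal I([1,2m])\le2K_0 .$$
So the information between past and future is finite.

Let $\beta_m$ be the total variation distance between the law of $(Y_{-\infty}^0,Y_m^\infty)$ and the product of its two marginals. Finite information implies absolute continuity, and hence $\beta_1<1$.

We now use a theorem of Berbee [23] (see also [24, Section 4]). For a stationary ergodic sequence, $\beta_m$ decreases to $1-1/k$ for some $k\in\{1,2,\dots,\infty\}$. If $k$ is finite, the $\sigma$-field invariant under the shift by $k$ has $k$ atoms of probability $1/k$. Here $k$ is finite because $\beta_1<1$. The output is ergodic under every power of the shift, so $k=1$ and $\beta_m\to0$.

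*Property (c).* The finite-dimensional characteristic functions of $Y$ are those of $g*X$ multiplied by nonvanishing Gaussian factors. So the law of $Y$ determines that of $g*X$. The Gaussian factors split over disjoint sets of sites, so mixing of $Y$ implies mixing of $g*X$. Without a spectral null, $X$ is recovered from $g*X$ by an absolutely summable filter, and both conclusions pass to $X$. ∎

## VI. Proof of Theorem 2 (the Duty Cycle Constraint on the Time Axis)

By Lemma 1, Theorem 1 applies with $r=1$, $(g_0,g_1)=(1,0)$ and $w=\nu B_0+\kappa1_{\{B_0\ne B_1\}}$. Hence the optimal law of $X$ is unique and mixing.

### A. A Necessary Condition for Optimality

Fix an optimal input, and let $\phi$ be the standard Gaussian density. For a set $F$ not containing $0$, put $\ell_F(y)=-\log\mathsf E[\phi(y-X_0)|Y_F]$. Then
$$0\le\ell_F(y)\le1+y^2+\mathsf E[X_0^2|Y_F],\qquad|\ell_F'(y)|\le|y|+\mathsf E\big[|X_0|\,\big|\,Y_F\big].\tag{15}$$
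The first estimate follows from Jensen's inequality. The second holds because $|y-X_0|$ and $\phi(y-X_0)$ are oppositely ordered and hence negatively correlated (compare [25]).

Write $\ell$ for $\ell_F$ with $F=\mathbb Z\setminus\{0\}$, and define
$$G(x)=\int\phi(y-x)\,\mathsf E[\ell(y)|S]\,dy-\lambda x^2 .$$
This random function depends only on $(S_i)_{i\ne0}$. By (15), the integral is the Gaussian convolution of a function of at most quadratic growth. So $G$ almost surely extends to an entire function.

**Lemma 4.** *Almost surely, $S_0$ maximizes over $\mathcal A$ the function*
$$\Psi(b,x)=G(x)-\nu b-\kappa\big(1_{\{b\ne B_{-1}\}}+1_{\{b\ne B_1\}}\big).$$

*Proof.* Suppose not. By continuity, there are a fixed symbol $s=(b,x)$ and an event $E\in\sigma(S)$ on which $X_0$ is bounded, such that
$$\eta=\mathsf E\big[1_E\,(\Psi(s)-\Psi(S_0))\big]>0.$$
Let $E_j$ be the translate of $E$ to site $j$, and let $\varepsilon=n^{-2/3}$. For each $j\in[1,n]$ at which $E_j$ occurs, replace $S_j$ by $s$ independently with probability $\varepsilon$. Let $\tilde Y_1^n$ be the new output.

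The law of $(S,\tilde Y_1^n)$ has density $M_n$ with respect to that of $(S,Y_1^n)$, where
$$M_j=\prod_{i=1}^j(1+\varepsilon U_i),\qquad U_i=1_{E_i}\Big(\frac{\phi(Y_i-x)}{\phi(Y_i-X_i)}-1\Big).$$
Given $S$, the $U_i$ are independent, with mean zero and uniformly bounded variance. As $n\varepsilon^2\to0$, we get $\max_{j\le n}\|M_j-1\|_2\to0$. Consequently the divergence of the new output from the old one, which is at most $\log\mathsf EM_n^2$, tends to zero.

Let $p_n$ be the density of $Y_1^n$. Let $\ell_j$ be minus the logarithm of the conditional density of $Y_j$ given the other outputs in $[1,n]$. We have $M_n-1=\varepsilon\sum_jM_{j-1}U_j$, and $U_j$ has mean zero given $S$ and the other outputs. Therefore
$$h(\tilde Y_1^n)-h(Y_1^n)=-\mathsf E\big[(M_n-1)\log p_n(Y_1^n)\big]-o(1)=\varepsilon\sum_{j=1}^n\mathsf E[M_{j-1}W_j]-o(1),$$
where
$$W_j=1_{E_j}\int[\phi(y-x)-\phi(y-X_j)]\,\ell_j(y)\,dy .$$

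The second estimate in (15) bounds $W_j$ in $L^2$, so $\mathsf E[M_{j-1}W_j]=\mathsf EW_j+o(1)$ uniformly in $j$. The first estimate provides uniform integrability. Hence, by martingale convergence, as $\min(j,n-j)\to\infty$,
$$\mathsf EW_j\to\mathsf E\big[1_E\,(G(x)+\lambda x^2-G(X_0)-\lambda X_0^2)\big].$$
The expected change in cost is the sum of the single-site changes, up to $O(n\varepsilon^2)$ for adjacent replacements and $O(1)$ at the ends. So $J(T)$ increases by $n\varepsilon(\eta-o(1))-O(1)$, which tends to infinity. This contradicts (9) and (10). ∎

### B. Proof of the Three Properties

*Property (a).* Multiplying the symbols by independent fair signs preserves the costs and, by concavity, does not reduce $I$. Uniqueness gives the sign symmetry. It follows that
$$\ell(y)=\tfrac12y^2+\tfrac12\log2\pi-\psi(y),\qquad\psi(y)=\log\mathsf E\big[e^{X_0y-X_0^2/2}\,\big|\,(Y_i)_{i\ne0}\big],\tag{16}$$
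with $\psi$ even and convex. If $|X_0|\le a$ almost surely, then $\psi(y)\le a|y|$. Since $\lambda<1/2$, this gives $G(x)\to\infty$ as $|x|\to\infty$, contrary to Lemma 4. So $X$ is unbounded.

Suppose that $C_1$ is affine on a segment. A mixture of optimal inputs for the two endpoints is then optimal at the midpoint, so both inputs maximize the same $\Phi$. By Theorem 1 they have the same $I$ and $p$. Since $\nu>0$, they also have the same $d$. By Lemma 1, the endpoints coincide.

*Property (b).* Turning off site $0$ saves $\nu$ and adds at most two transitions. By Lemma 4 and (16), on the event $B_0=1$,
$$0<\nu(1-2c)\le G(X_0)-G(0)\le(\tfrac12-\lambda)X_0^2 .$$
Thus active symbols are bounded away from zero, and $G$ is nonconstant whenever $B_0=1$. On that event $X_0$ maximizes $G$. So it is a zero of the entire function $G'$, which is not identically zero and is determined by the other symbols. As in [3], such a function has finitely many zeros in each bounded interval.

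*Property (c).* Suppose that an optimal input has the stated form. Then $0<\rho<1$, and $A_0$ is symmetric and unbounded.

If $B$ is i.i.d., then $G$ is deterministic. Both values of $B_0$ occur between two inactive neighbors, and both occur between two active ones. Lemma 4 gives
$$\max G-\nu-2\kappa=G(0)\quad\text{and}\quad\max G-\nu=G(0)-2\kappa .$$
Hence $\kappa=0$, a contradiction.

Otherwise the transition matrix $\Pi$ of $B$ is nonsingular. Since $X$ is mixing, the chain is neither constant nor alternating, so all entries of $\Pi^2$ are positive. The likelihood ratio $\xi(y)=\mathsf E[\cosh(A_0y)e^{-A_0^2/2}]$ is strictly increasing in $|y|$. Given the outputs outside $\{0,2\}$, the pair $(Y_0,Y_2)$ has density
$$\phi(y)\phi(y')\sum_{b,b'\in\{0,1\}}\pi_{bb'}\,\xi(y)^b\,\xi(y')^{b'} .$$
Here the matrix $\pi$ equals $\Pi\,\mathrm{diag}(1,\xi(Y_1))\,\Pi$ multiplied on each side by a positive diagonal matrix. Thus $\det\pi>0$, and the logarithm of the sum has a strictly positive mixed derivative in $(\xi(y),\xi(y'))$.

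The law of $|a+N_0|$ is strictly stochastically increasing in $|a|$. So for $|a|<|a'|$, the difference $G(a')-G(a)$ is strictly decreasing in $|X_2|$ when the other symbols are fixed. However, on the event $B_0=B_2=1$ the amplitudes $A_0$ and $A_2$ are independent of each other and of all else. By Lemma 4 and Fubini's theorem, the difference vanishes there for almost all $a$, $a'$ and $X_2$ drawn from the law of $A_0$. As $|A_0|$ is not constant, this is a contradiction. ∎

## VII. Proof of Theorem 3 (the Case of the Time–Frequency Plane)

Throughout this section $D=2$. The core of the proof is the following proposition.

**Proposition 1.** *Let $\kappa\ge4$ and $a=162\,e^{-2\kappa}$. If a stationary maximizer of $\Phi$ has $9a<\rho<1-9a$, then $\Pr(B_0\ne B_v)\le2a$ for every $v\in\mathbb Z^2$.*

Its proof uses only the concavity and submodularity of mutual information and its additivity over independent inputs. Neither the Gaussian law of the noise nor any symmetry between on and off is needed.

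### A. The Value of a Nearly Pure Region

Let $f_n=f+2\kappa/n$, so that $J(T)\le Vf_n$ by (9). Let $A\subset T$ be a random set determined by the input, and let $\partial A$ be its edge boundary. We write $J(A)$ for the average over $A$ of the value of $J$ on that set, computed under the conditional input law given $A$.

**Lemma 5.** *Let $b\in\{0,1\}$. Suppose that*

*i) $B_i=b$ at every site of $A$ that has a neighbor outside $A$;*

*ii) $\mathsf E\,\#\{i\in A:B_i\ne b\}\le\frac18\mathsf E|A|$.*

*Then $J(A)\le f_n\,\mathsf E|A|+\frac\kappa8\,\mathsf E|\partial A|$.*

*Proof.* Let $\mathcal C$ be the class of finite-power inputs on $T$ with $\mathsf E\,\#\{i:B_i\ne b\}\le V/8$. Let $f^*\le f_n$ be the supremum of $J(T)/V$ over $\mathcal C$. Given $\varepsilon>0$, choose an input $S'$ in $\mathcal C$ whose value satisfies $J'(T)\ge Vf^*-\varepsilon$. By concavity we may average over translations and assume that $S'$ is translation invariant. Then $\Pr(B_i'\ne b)\le1/8$ at every site.

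The $V$ translates of a fixed set $F$ cover each site $|F|$ times. Shearer's inequality [18], which holds for nondecreasing submodular functions that vanish on the empty set, gives
$$I(X_F';Y_F')\ge\frac{|F|}V\,I(X_T';Y_T').$$
The single-site costs in $F$ are proportional to $|F|$, and $F$ contains at most $|F|$ edges of each direction. Hence
$$J'(F)\ge\frac{|F|}VJ'(T)\ge|F|f^*-\varepsilon.\tag{17}$$

Take $S'$ independent of $S$. Let $S''$ equal $S$ on $A$ and $S'$ outside $A$. By (ii), $S''$ belongs to $\mathcal C$. Conditioning on $A$ does not increase its mutual information, and given $A$ its two parts are independent. By (i), given $A$, each edge of $\partial A$ is a transition of $S''$ with probability at most $1/8$. Therefore, by (17),
$$Vf^*\ge J''(T)\ge J(A)+(V-\mathsf E|A|)f^*-\varepsilon-\frac\kappa8\,\mathsf E|\partial A| .$$
Rearrange, use $f^*\le f_n$, and let $\varepsilon\to0$. ∎

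### B. Contours

Regard each site as a unit cell, and each edge of $\partial B$ as the side shared by its two cells. A *contour* is a connected component of the union of these sides. Every vertex of a contour has even degree, so the contour has an Euler circuit. Counting such circuits shows that at most $V3^m$ possible contours have length $m$.

The *size* of a contour is the least $s$ for which it lies in a closed square of $s\times s$ cells. Fix $L\ge1$ and let $n>2L+2$. We need three facts.

First, a contour of size at least $L$ has length at least $2L+2$. This is clear if its length is at least $n$. Otherwise its Euler circuit lifts to a closed path in the plane. The width and height of this path are both at least $1$, and one of them is at least $L$.

Second, a contour of size $s<L$ is the boundary of a set of at most $s^2$ cells in its square, called its interior. Let $\sigma_L$ be obtained from $B$ by adding, modulo 2, the indicators of the interiors of all contours of size less than $L$. Then $\partial\sigma_L$ consists exactly of the contours of $B$ of size at least $L$.

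Third, $\sigma_L=B$ at every cell that touches a contour $\Gamma$ of size at least $L$. Indeed, an erased contour has no vertex in common with $\Gamma$. So the indicator of its interior is constant on the four cells around each vertex of $\Gamma$. Since $\Gamma$ is connected, it is constant on all the cells touching $\Gamma$. If its value there were $1$, then $\Gamma$ would lie in a square of side less than $L$.

### C. Proof of Proposition 1

Restrict the maximizer to $T$. Put $\theta=3e^{-\kappa/2}<1/2$, so that $a=2\theta^4$. We prove by induction on $L$ that
$$\eta_L:=\limsup_{n\to\infty}\frac{\mathsf E|\partial\sigma_L|}V\le2\theta^{2L+2}.\tag{18}$$

Assume (18) for all indices $s<L$. There are at most $|\partial\sigma_s|/(2s+2)$ contours of size $s$. Hence
$$\limsup_{n\to\infty}\frac{\mathsf E\,\#\{i:\sigma_L(i)\ne B_i\}}V\le\sum_{s<L}\frac{s^2\eta_s}{2s+2}\le\sum_{s\ge1}s\,\theta^{2s+2}=\frac{\theta^4}{(1-\theta^2)^2}<a.\tag{19}$$

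Let $A=\{i:\sigma_L(i)=1\}$. Since $9a<\rho<1-9a$, both $\mathsf E|A|$ and $\mathsf E|A^c|$ exceed $8aV$ for large $n$. By (19) and the third fact above, Lemma 5 applies to $A$ with $b=1$ and to $A^c$ with $b=0$.

Revealing $A$ to the receiver gives
$$I(X_T;Y_T)\le H(A)+I(X_A;Y_A|A)+I(X_{A^c};Y_{A^c}|A).$$
Every edge of $\partial A$ is a transition of $B$. Therefore
$$J(T)\le H(A)+J(A)+J(A^c)-\kappa\,\mathsf E|\partial A|\le H(A)+Vf_n-\tfrac34\kappa\,\mathsf E|\partial A| .$$
Comparison with (10) yields
$$\tfrac34\kappa\,\mathsf E|\partial A|\le H(A)+4\kappa n.\tag{20}$$

The set $A$ is determined by one bit and a family of contours, each of length at least $2L+2$. Compare the law of this family with the weights $e^{-\kappa|\partial A|/2}$. Nonnegativity of divergence gives
$$\begin{aligned}H(A)&\le\log2+\frac\kappa2\,\mathsf E|\partial A|+\log\prod_{|\Gamma|\ge2L+2}\big(1+e^{-\kappa|\Gamma|/2}\big)\\&\le\log2+\frac\kappa2\,\mathsf E|\partial A|+2V\theta^{2L+2}.\end{aligned}$$
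Since $\kappa\ge4$, substituting this in (20) proves (18) and completes the induction.

Now fix $v$ and a lattice path of length $|v|_1$ from $0$ to $v$. If $B_i\ne B_{i+v}$, then either $\sigma_L$ differs from $B$ at $i$ or $i+v$, or the path translated by $i$ crosses $\partial\sigma_L$. Averaging over $i$ and letting $n\to\infty$ gives
$$\Pr(B_0\ne B_v)\le2a+|v|_1\,\eta_L .$$
Letting $L\to\infty$ proves the proposition. ∎

### D. Proof of Theorem 3

We first show that $\kappa$ is large. Put $s=e^{-\kappa_0/2}$, which is less than $1-\delta$ for large $K$. By the supergradient inequality and Lemma 2,
$$R(\delta)+\nu_0s-\frac{s^2}{4\delta}\le R(\delta+s)\le C_2(\gamma,\delta+s)\le R(\delta)+s^2+\nu s .$$
So $\nu\ge\nu_0-(1+\frac1{4\delta})s$. Since $\nu_0$ is bounded away from zero for $\gamma\ge\gamma_0$, we have $\kappa\ge\frac34\kappa_0$ for large $K$. Enlarging $K$ and using Lemma 2, we may assume that $\kappa\ge4$ and that every optimal input satisfies
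$$9a\le e^{-\kappa_0}<\rho<1-e^{-\kappa_0}.\tag{21}$$

*Property (a).* This follows from Proposition 1 and (21).

*Property (b).* Suppose that the invariant event $\{9a<\Theta<1-9a\}$ has positive probability. Since $\Phi$ is affine, conditioning on this event gives a maximizer, to which Proposition 1 applies. Averaging its conclusion over pairs of sites in a large square gives $\mathsf E[2\Theta(1-\Theta)]\le2a$ under the conditional law. But $2\Theta(1-\Theta)>9a$ on the event, a contradiction.

Thus $\min(\Theta,1-\Theta)\le e^{-\kappa_0}$ almost surely. Both cases occur, by (21) and the identity $\mathsf E\Theta=\rho$.

*Property (c).* Let $\mu_0$ and $\mu_1$ be an optimal input conditioned on $\Theta<1/2$ and on $\Theta>1/2$, respectively. Every mixture $\mu$ of the two maximizes $\Phi$, so
$$I(\mu)\le C_2(p(\mu),d(\mu))\le f+\lambda p(\mu)+\nu d(\mu)=I(\mu).$$
Hence $C_2$ is affine on the segment traced by these mixtures. As $\kappa_0\to\infty$, the weights of $\mu_0$ and $\mu_1$ in the optimal input tend to $1-\delta$ and $\delta$. By Lemma 2, $ct(\mu_b)\to0$, and so $d(\mu_b)\to b$ for $b=0,1$.

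*The limit $c\to0$.* The capacity with cost $c$ is at least the capacity with cost $0$ and duty cycle $\delta-2c$. By upper semicontinuity, every weak limit point $\mu$ of optimal inputs is therefore optimal for $c=0$.

For $c=0$, the i.i.d. input with the same marginal as $\mu$ is feasible. This forces equality in
$$I(\mu)\le n^{-2}I(X_{\Lambda_n};Y_{\Lambda_n})\le I(X_0;Y_0).$$
So the $Y_i$ are independent, and hence so are the $X_i$. By Lemma 1, $B_i=1_{\{X_i\ne0\}}$ and $\rho=\delta$ under $\mu$.

For any stationary input, Jensen's inequality bounds $\mathsf E(\Theta-\delta)^2$ by the corresponding quantity for the average of $B$ over $\Lambda_L$. Along optimal inputs with $c\to0$, the latter tends to $\delta(1-\delta)/L^2$. Since $L$ is arbitrary, the proof is complete. ∎

## VIII. Proof of Theorem 4 (the Gain over Scheduled Packets)

### A. An Achievable Rate

Take a stationary pattern $B$ with $\rho+ct=\delta$, and send independent Gaussian amplitudes of variance $\gamma/\rho\ge P$ at its active sites. The rate is $R(\rho)+\bar H(B)-\bar H(B|Y)$. The lower bound on $R''$ gives
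$$\Delta_D\ge\bar H(B)-\kappa_0t-\frac{c^2t^2}{4\rho}-\bar H(B|Y).\tag{22}$$

The Bhattacharyya coefficient between the outputs of an active and an inactive site is at most
$$z=\Big(\frac{2\sqrt{1+P}}{2+P}\Big)^{1/2}<1,$$
and $z=O(P^{-1/4})$. Shannon entropy is at most Rényi entropy of order $1/2$. Together with Jensen's inequality, this gives, for any finite set $F$,
$$H(B_F|Y_F)\le\log\sum_{b,b'}\sqrt{\Pr(B_F=b)\Pr(B_F=b')}\;z^{\#\{i:\,b_i\ne b_i'\}}.\tag{23}$$

### B. Proof of the Three Properties

*Property (a).* The upper bounds follow from Lemma 2 and the Gibbs inequality $\bar H(B)-\kappa_0t\le\Omega(\kappa_0)$.

If $\Delta_D=0$, a mixture of silence and a Gaussian input is optimal. Then silence maximizes $\Phi$, and $f=0$. But the i.i.d. input that sends $x$ with probability $\varepsilon$ and is otherwise silent has $I=\varepsilon x^2/2+o(\varepsilon)$ [26]. Hence
$$\Phi=\varepsilon\big[(\tfrac12-\lambda)x^2-\nu-2D\kappa\big]+o(\varepsilon),$$
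which is positive for large $x$ and small $\varepsilon$. So $\Delta_D>0$.

*Property (b).* Lemma 2 gives $\Delta_1\le(2\sqrt{\delta(1-\delta)}+o(1))e^{-\kappa_0}$. For the lower bound, put
$$\omega=\frac{3z}{(1-z)\min(\delta,1-\delta)},\qquad t=2\sqrt{\delta(1-\delta)}\,e^{-\kappa_0-\omega},\qquad\rho=\delta-ct .$$
Let $B$ be the Markov chain that leaves state $0$ with probability $t/(2(1-\rho))$ and state $1$ with probability $t/(2\rho)$. Let $u$ be the larger of these two probabilities, and let $\Pi$ be the transition matrix.

The growth rate of the sum in (23) is at most the spectral radius of the $4\times4$ matrix with entries
$$\mathsf M_{(a,a'),(b,b')}=\sqrt{\Pi_{ab}\Pi_{a'b'}}\;z^{|b-b'|} .$$
Apply $\mathsf M$ to the vector that equals $1$ on the two agreeing pairs and $\zeta=2\sqrt u/(1-z)$ on the other two. The result is at most $1+2\sqrt u\,z\zeta$ on agreeing pairs, and at most $2\sqrt u+z\zeta=\zeta$ on the others. So the spectral radius is at most $1+4uz/(1-z)$, and $\bar H(B|Y)\le\omega t$ for large $\kappa_0$.

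For this chain, (12) is an equality up to $O(t^2)$, so $\bar H(B)=t(1+\kappa_0+\omega+o(1))$. Since $c^2t\to0$, (22) gives $\Delta_1\ge t(1-o(1))$. Now $\omega$ is bounded when $\gamma$ is bounded away from zero, and $\omega\to0$ as $\gamma\to\infty$. Finally, $e^{-\kappa_0}\sim(e/P)^{c/2}$ for fixed $c$. Both claims follow.

*Property (c).* For large $n$, the shortest contours are the $V$ boundaries of single cells. Counting contours as in Section VII gives
$$\Omega(\kappa_0)\le e^{-4\kappa_0}+\sum_{m\ge5}(3e^{-\kappa_0})^m\sim e^{-4\kappa_0}.$$

For the matching lower bound, let $\varepsilon=e^{-4\kappa_0}$. Mix the two i.i.d. patterns of densities $\varepsilon$ and $1-\varepsilon$, with weights chosen so that $\rho+ct=\delta$. Then $t\le4\varepsilon$ and $\bar H(B)=h_2(\varepsilon)$. Applying (23) to one site of each component gives $\bar H(B|Y)\le2z\sqrt\varepsilon$, which is $o(\varepsilon)$ when $c<1/4$. So (22) gives $\Delta_2\ge\varepsilon(1-o(1))$, and $\varepsilon\sim(e/P)^{2c}$.

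For the last claim we use the two pure phases of the Ising model [20]–[22]. When $\sinh\kappa_0>1$, these are stationary patterns with equal $t$ and with $\bar H(B)-\kappa_0t=\Omega(\kappa_0)$. Their densities are
$$\tfrac12\Big[1\pm(1-\sinh^{-4}\kappa_0)^{1/8}\Big].$$
As $c=\kappa_0/\nu_0\to0$, some mixture of them has $\rho+ct=\delta$. By (23), $\bar H(B|Y)\le z\to0$. Thus (22) gives $\Delta_2\ge\Omega(\kappa_0)-o(1)$, which matches Property (a). ∎

## IX. Concluding Remarks

We have studied the exact optimal inputs of the AWGN channel under a duty cycle constraint with transition costs. On the time axis the optimal signal is unique and mixing, and the gain over scheduled packets decays as $\mathrm{SNR}^{-c/2}$. On the time–frequency plane, sufficiently costly transitions force every optimal input to split into an active phase and a silent phase. The difference is geometric. On a line, a boundary between the phases has a fixed cost and its position can carry unlimited information. On the plane, both the cost and the information grow with the length of the boundary, and the cost can prevail.

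Two questions remain open. Theorem 2 proves that a symbol is discrete given all the others, but it does not decide whether the unconditional marginal is discrete. Theorem 3 proves that a transition occurs, but its constants are not sharp. Theorem 4 suggests that, for $\delta=1/2$ and high SNR, the threshold approaches the Ising value $\kappa_0=\log(1+\sqrt2)$.
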